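# The Tillich–Zémor theorem by one matrix factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tillich and Zémor proved that the hypergraph product turns a classical $[n,k,d]$ LDPC code into a quantum $[[n^2+(n-k)^2,k^2,d]]$ LDPC code. We give a short proof of their theorem in its general form, for two arbitrary parity-check matrices. The main point is that a light undetectable error is a stabilizer. Such an error is a pair of matrices $(A,B)$ with $H_1A=BH_2$. If $P$ denotes this common product, low weight forces $A=LP$ and $B=PR$ for some $L$ and $R$. The matrix $LPR$ then lists stabilizer generators that sum to $(A,B)$.

## 1. The theorem

Except in Section 4, all matrices are over $\mathbb F_2$. The weight $|\cdot|$ of a vector or matrix is its number of nonzero entries, and $\min\emptyset=\infty$.

Two matrices $H_X,H_Z$ with $N$ columns and $H_XH_Z^\top=0$ define a CSS code of length $N$. Its dimension and distance are

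$$k_Q=N-\operatorname{rank}H_X-\operatorname{rank}H_Z,\qquad d_Q=\min(d_X,d_Z).$$

Here $d_X$ is the least weight of a word in $\ker H_X$ outside the row space of $H_Z$, and $d_Z$ is defined with $X$ and $Z$ exchanged.

For $i=1,2$, let $H_i$ be any $r_i\times n_i$ matrix. Write $k_i,d_i$ for the dimension and minimum distance of $\ker H_i$, and $\bar k_i,\bar d_i$ for those of $\ker H_i^\top$. The *hypergraph product* $Q(H_1,H_2)$ has length $N=n_1n_2+r_1r_2$ and check matrices [1, Section 6]

$$H_X=\bigl(H_1\otimes I_{n_2}\ \big|\ I_{r_1}\otimes H_2^\top\bigr),\qquad
H_Z=\bigl(I_{n_1}\otimes H_2\ \big|\ H_1^\top\otimes I_{r_2}\bigr).\tag{1}$$

**Theorem (Tillich–Zémor).**

- **(a)** $Q(H_1,H_2)$ is a CSS code. The weight of each row of $H_X$ or $H_Z$ is a row weight of one of $H_1,H_2$ plus a column weight of the other.
- **(b)** $d_Q\ge\min(d_1,d_2,\bar d_1,\bar d_2)$.
- **(c)** If $d_1,d_2$ are both finite, then $d_Q\le\min(d_1,d_2)$. If $\bar d_1,\bar d_2$ are both finite, then $d_Q\le\min(\bar d_1,\bar d_2)$.
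- **(d)** $k_Q=k_1k_2+\bar k_1\bar k_2$.

Parts (b) and (c) give the general distance theorem of [1, Section 5], including its equality cases. Indeed, if the minimum in (b) equals $d_i$ and $d_{3-i}<\infty$, then both $d_1$ and $d_2$ are finite, so (c) gives equality. The same holds for $\bar d_i$.

**Corollary ([1, Theorem 1]).** If $H$ is a full-rank $(n-k)\times n$ parity-check matrix of an $[n,k,d]$ code, then $Q(H,H)$ has length $n^2+(n-k)^2$, dimension $k^2$ and distance $d$. The weight of each check is a row weight of $H$ plus a column weight of $H$.

This is the case $H_1=H_2=H$, where $\bar k_i=0$ and $\bar d_i=\infty$. Since $n^2\le N\le 2n^2$, any asymptotically good family of classical LDPC codes gives quantum LDPC codes of positive rate and distance $\Theta(\sqrt N)$.

## 2. Earlier proofs and what is new

The substance of the theorem is the lower bound (b). I know of the following approaches to it.

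**Restriction.** Tillich and Zémor [1] first prove (d), using transposed Tanner graphs and product codes. Given a light word, they delete vertices of the two Tanner graphs to build a smaller hypergraph product containing it. They use (d) to show that this code has dimension zero, and transfer the conclusion back to the original code. Kovalev and Pryadko [2] and Zeng and Pryadko [3] extend this method.

**The Künneth formula and logical operators.** The shortest earlier argument I know is that of Bravyi and Hastings [4, Lemmas 1 and 2]. It is stated for their homological product and adapts to (1). It has three steps:

1. Prove the Künneth formula, which describes all logical operators as sums of tensor products, modulo stabilizers.
2. Use the duality between $X$- and $Z$-operators to find a product operator that pairs nontrivially with the given word.
3. Multiply the word, viewed as a matrix, by one factor of that operator. This gives a nontrivial word of an input code, of no larger weight.

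Yoder [5] and Quintavalle and Campbell [6] work with pairs of matrices and explicit generating sets of logical operators. Zeng and Pryadko [7] simplify their proof in [3], of a more general result, by projecting onto a subsystem code.

**Cleaning.** An and Yang [8] give a machine-checked proof by a weight count and a cleaning argument. As they summarize it, a light operator is pushed into a restricted shape by adding checks. The dimension formula and distance bound are also formalized in [9].

**What is new** is the proof of (b) in Section 3.2, which writes a light word as a sum of checks by a single formula. Its weight estimate is the one in step 3 above. The change is to apply that estimate to the whole left and right kernels of the common product $P=H_1A=BH_2$, instead of to a vector supplied by a logical operator. Both $A$ and $B$ then factor through $P$, and one line of matrix multiplication replaces steps 1 and 2. I have not found this factorization argument in the literature.

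The resulting proof of (b) needs no dimension formula, Künneth formula, basis of logical operators, $X$–$Z$ pairing, auxiliary code or cleaning step. Section 4 shows that it also works where the Künneth decomposition is false.

I claim no new idea for the easier parts (a), (c) and (d). The matrix notation is standard [5, 6]. The word in (c) and the rank count in (d) are those of [1], with shorter verifications, and the test vector in (c) is the usual dual witness.

## 3. Proof

### 3.1. Matrix form and part (a)

Write a word of length $N$, row by row, as a pair $(A,B)$ of matrices of sizes $n_1\times n_2$ and $r_1\times r_2$. The Kronecker product $U\otimes V$ acts on matrices by $Y\mapsto UYV^\top$, so (1) reads

$$H_X(A,B)=H_1A+BH_2,\qquad H_Z(A,B)=AH_2^\top+H_1^\top B.\tag{2}$$

Likewise $H_Z^\top$ sends an $n_1\times r_2$ matrix $M$ to $(MH_2,H_1M)$. Thus the kernel of $H_X$ and the row space of $H_Z$ are

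$$\mathcal C=\{(A,B):H_1A=BH_2\},\qquad
\mathcal S=\{(MH_2,H_1M):M\in\mathbb F_2^{n_1\times r_2}\}.$$

Since $H_1(MH_2)=(H_1M)H_2$, we have $\mathcal S\subseteq\mathcal C$, which is the CSS condition. The row weights can be read off (1). This proves (a).

By (2), two permutations of the coordinates exchange $X$-checks with $Z$-checks:

- *Transposition*, $(A,B)\mapsto(A^\top,B^\top)$, takes $Q(H_1,H_2)$ to $Q(H_2,H_1)$.
- *Swapping*, $(A,B)\mapsto(B,A)$, takes $Q(H_1,H_2)$ to $Q(H_1^\top,H_2^\top)$.

### 3.2. The lower bound (b)

Let $(A,B)\in\mathcal C$ with $|A|<d_1$ and $|B|<\bar d_2$. Put

$$P=H_1A=BH_2.$$

If $Px=0$, then $Ax$ lies in $\ker H_1$ and has weight at most $|A|<d_1$, so $Ax=0$. Hence $Px\mapsto Ax$ is a well-defined linear map on the image of $P$. Extending it to the whole space gives a matrix $L$ with $A=LP$.

The same argument for $P^\top=H_2^\top B^\top$ gives a matrix $R$ with $B=PR$.

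Now set $M=LPR$. Then $M=LB=AR$, so

$$MH_2=LBH_2=LP=A,\qquad H_1M=H_1AR=PR=B.$$

Thus $(A,B)\in\mathcal S$. This proves $d_X\ge\min(d_1,\bar d_2)$, and transposition gives $d_Z\ge\min(d_2,\bar d_1)$. ∎

### 3.3. The upper bound (c)

Suppose $d_1,d_2<\infty$. Choose $c\in\ker H_1$ of weight $d_1$, a nonzero $x\in\ker H_2$, and an index $j$ with $x_j=1$. Let $A$ have $c$ as its $j$-th column and zeros elsewhere.

Then $(A,0)$ lies in $\mathcal C$ and has weight $d_1$. It is not in $\mathcal S$, because $Ax=c\ne0$ while $MH_2x=0$ for every $M$. So $d_Q\le d_1$. Transposition gives $d_Q\le d_2$, and swapping gives the statement for $\bar d_1,\bar d_2$. ∎

### 3.4. The dimension (d)

The matrices $M$ with $MH_2=0$ and $H_1M=0$ are exactly the linear maps from $\mathbb F_2^{r_2}/\operatorname{im}H_2$ to $\ker H_1$. They form a space of dimension $k_1\bar k_2$. Hence

$$\operatorname{rank}H_Z=\dim\mathcal S=n_1r_2-k_1\bar k_2.$$

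By transposition, $\operatorname{rank}H_X=n_2r_1-k_2\bar k_1$. Since $H_i$ and $H_i^\top$ have equal rank, $n_i-r_i=k_i-\bar k_i$. Therefore

$$k_Q=(n_1-r_1)(n_2-r_2)+k_1\bar k_2+k_2\bar k_1=k_1k_2+\bar k_1\bar k_2 .$$

This completes the proof of the theorem. ∎

## 4. Two remarks on the lower bound

Neither remark is needed for the theorem.

**Rows and columns.** The weight of $Ax$ is at most the number of nonzero rows of $A$. So Section 3.2 also shows that every $(A,B)\in\mathcal C\setminus\mathcal S$ has at least $d_1$ nonzero rows in $A$, or at least $\bar d_2$ nonzero columns in $B$. This recovers the refinement of Quintavalle and Campbell [6, Proposition 2].

**The argument uses less than the Künneth formula.** The proof that $(A,B)\in\mathcal S$ uses only one property of the scalar ring $\Lambda$: every linear map from a submodule of $\Lambda^r$ to $\Lambda^n$ extends to $\Lambda^r$, for both right and left modules. This property, self-injectivity, holds for $\mathbb Z/m$ and for the group algebra of any finite group over a field [10].

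Over these rings, define $d_1$ using columns $c$ with $H_1c=0$, and $\bar d_2$ using rows $z$ with $zH_2=0$. Obtain $L$ as before, and obtain $R$ by extending the map $yP\mapsto yB$ on row vectors. The same computation shows that every word of $\mathcal C\setminus\mathcal S$ has at least $\min(d_1,\bar d_2)$ nonzero entries. For cyclic groups, a bound of this kind was proved by restriction in [2, Theorem 5].

The Künneth decomposition, in contrast, asserts that every word of $\mathcal C$ is congruent modulo $\mathcal S$ to one with $H_1A=BH_2=0$. This fails over $\mathbb Z/4$. Take $H_1=H_2=(2)$ and $(A,B)=(1,1)$. Then $P=2$, and adding an element of $\mathcal S$ changes $P$ by $H_1MH_2=0$.

## References

1. J.-P. Tillich and G. Zémor, *Quantum LDPC codes with positive rate and minimum distance proportional to $n^{1/2}$*, arXiv:0903.0566. Section numbers refer to the version dated January 2013. Journal version: IEEE Trans. Inform. Theory 60 (2014), 1193–1202.
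2. A. A. Kovalev and L. P. Pryadko, *Quantum "hyperbicycle" low-density parity check codes with finite rate*, arXiv:1212.6703.
3. W. Zeng and L. P. Pryadko, *Higher-dimensional quantum hypergraph-product codes with finite rates*, Phys. Rev. Lett. 122 (2019), 230501; arXiv:1810.01519.
4. S. Bravyi and M. B. Hastings, *Homological product codes*, arXiv:1311.0885.
5. T. J. Yoder, *Optimal quantum subsystem codes in 2-dimensions*, arXiv:1901.06319.
6. A. O. Quintavalle and E. T. Campbell, *ReShape: a decoder for hypergraph product codes*, arXiv:2105.02370.
7. W. Zeng and L. P. Pryadko, *Minimal distances for certain quantum product codes and tensor products of chain complexes*, arXiv:2007.12152.
8. S. An and F. Yang, *Quantum error-correcting code parameters, checkable by a certificate of provable size*, arXiv:2610.03214.
9. K. He, J. Chen, E. Xiong, Z. Ni, L. Zhang and X. Wang, *QECert: Formal foundations for quantum error-correction theory in Lean*, arXiv:2611.05047.
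10. T. Y. Lam, *Lectures on Modules and Rings*, Graduate Texts in Mathematics 189, Springer, 1999, §§3, 15 and 16.
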